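\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbf{D}}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}
\def\M{\mathbf{M}}
\def\V{\mathbf{V}_H}
\def\h{\mathfrak{h}}
\def\K{\mathcal{K}}
\def\W{\mathcal{W}}
\def\Ss{\mathcal{S}^*(\Gamma)}
\def\SA{\mathcal{S}^*(\Gamma,A)}
\def\wto{\rightharpoonup}
\def\eps{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[$H$-surfaces with a rectifiable Plateau boundary]{The evolution of $H$-surfaces\\ spanning a rectifiable Jordan curve}
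\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat flow for discs of prescribed mean curvature $H$ that span a Jordan curve $\Gamma\subset\R^3$. Under an isoperimetric condition on $H$, Duzaar and Scheven constructed global weak solutions for curves of class $C^3$. We show that global weak solutions exist for every rectifiable Jordan curve. Our solutions satisfy the energy inequality, are regular outside an explicitly bounded number of times, and accumulate only at solutions of the Plateau problem. For $\Gamma\in C^{1,1}$ and Lipschitz $H$ we prove uniqueness. The flow can be confined to a convex set whose boundary has Gauss curvature $K\ge H^2$. Neither this condition nor the range of the isoperimetric constant can be improved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The history of the problem}
Let $B\subset\R^2=\C$ be the unit disc, and write $N(u):=D_1u\times D_2u$ for maps $u\colon B\to\R^3$. Given a Jordan curve $\Gamma$ and a function $H$, the Plateau problem for $H$-surfaces asks for a map with
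\begin{equation}\label{plateau}
\left\{\begin{array}{c}
\Delta u=2H(u)N(u)\quad\mbox{in }B,\\[3pt]
\h[u]:=|D_1u|^2-|D_2u|^2-2i\,D_1u\cdot D_2u=0\quad\mbox{in }B,\\[3pt]
u|_{\partial B}\colon\partial B\to\Gamma\ \mbox{ is a homeomorphism.}
\end{array}\right.
\end{equation}
The classical existence theory, in particular that of Hildebrandt \cite{Hi} and Steffen \cite{Ste}, applies to all rectifiable curves. Steffen derived the known existence criteria from a single isoperimetric condition on $H$; see also \cite{DSt}.

The parabolic counterpart of \eqref{plateau} is the system
\begin{equation}\label{flow}
\partial_tu-\Delta u=-2H(u)N(u)\quad\mbox{in }B\times(0,\infty),
\end{equation}
in which every $u(\cdot,t)$ has to parametrize $\Gamma$ monotonically. Chang and Liu \cite{CL1,CL2} treated it for smooth curves and constant $H$, and for $H\equiv0$ their theory includes uniqueness. The result closest to ours is due to Duzaar and Scheven \cite{DS}. For $\Gamma\in C^3$ and bounded continuous $H$ satisfying Steffen's condition, they found a global weak solution which sub-converges to a solution of \eqref{plateau}. The smoothness of $\Gamma$ enters through $W^{2,2}$-estimates at the boundary. Their theorem contains no assertion on uniqueness, on the monotonicity of the energy, or on regularity in space-time.

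More is known under a Dirichlet condition. We mention Rey \cite{Rey}, Chen and Levine \cite{ChL}, and B\"ogelein, Duzaar and Scheven, who proved existence under the isoperimetric condition \cite{BDS1} and regularity up to finitely many times for more regular boundary data \cite{BDS2}. Cheng, Lin and Zhou \cite{CLZ} recently obtained uniqueness and convergence for small energy. The Plateau condition is also used in the flow of cylinders studied by Rupflin and Schrecker \cite{RS}, again for smooth curves. Struwe's Plateau flow \cite{Str3,RSW} is a different evolution. It needs a smooth supporting manifold and does not impose monotonicity.

Here we remove all smoothness assumptions on the rectifiable curve $\Gamma$, and we obtain for \eqref{flow} a theory modelled on that of the harmonic map flow \cite{Str1}.

\subsection{Formulation of the problem and results}
Let $\Gamma$ be a Jordan curve of finite length $L$. We fix a continuous $2\pi$-periodic parametrization $\gamma\colon\R\to\Gamma$ which is injective on $[0,2\pi)$. Let $\mathcal R\subseteq\R$ be the open, possibly empty, set of points near which $\gamma$ is $C^1$ with $\gamma'\ne0$. Put $\Theta_j=2\pi j/3$ and $P_j=e^{i\Theta_j}$, and fix $q_0<q_1<q_2<q_3=q_0+2\pi$. The class $\Ss$ consists of all $u\in W^{1,2}(B,\R^3)$ with
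\[
u(e^{i\theta})=\gamma(\varphi(\theta)),
\]
where $\varphi=\varphi_u$ is continuous and non-decreasing, $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$, and $\varphi(\Theta_j)=q_j$. We write $\SA$ for the subclass of maps with values in $A$, and $\D(u)=\frac12\int_B|Du|^2dx$. Finally, $\mathcal C^*(B)$ is the space of $C^1$ vector fields $\eta\colon\overline B\to\C$ which are tangential along $\partial B$ and vanish at the points $P_j$.

\begin{definition}\label{def:sol}
Let $f\in L^2(B,\R^3)$. A map $u\in\SA$ \emph{solves} $(P_f)$ if
\begin{gather}
-\Delta u+2H(u)N(u)=f\quad\mbox{weakly in }B,\label{Pa}\\
\int_B\re\big(\h[u]\,\overline\partial\eta\big)\,dx=\int_Bf\cdot Du\,\eta\,dx\quad\mbox{for all }\eta\in\mathcal C^*(B),\label{Pb}\\
\int_a^b\partial_ru\cdot\gamma'(\varphi_u)\,(\psi-\varphi_u)\,d\theta\ge0.\label{Pc}
\end{gather}
Here \eqref{Pc} is required for every interval $[a,b]\subseteq[\Theta_j,\Theta_{j+1}]$ with $\varphi_u([a,b])\subset\mathcal R$, and for every continuous non-decreasing $\psi$ on $[a,b]$ that agrees with $\varphi_u$ at $a$ and $b$.

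A \emph{global weak solution} with initial datum $u_o$ is a map $u\in L^\infty(0,\infty;W^{1,2})$ with $\partial_tu\in L^2(B\times(0,\infty))$ and $u(0)=u_o$, such that $u(t):=u(\cdot,t)$ solves $(P_{-\partial_tu(t)})$ for a.e.\ $t>0$.
\end{definition}

We show in Theorem \ref{thm:riesz} that \eqref{Pa} and \eqref{Pb} imply $\partial_ru\in L^1(\partial B)$, so that \eqref{Pc} is meaningful. For a regular $C^3$ parametrization $\gamma$, Green's formula turns \eqref{Pc} into the weak Neumann condition of \cite{DS}, and Definition \ref{def:sol} is then the notion of solution used there. In general we impose the Neumann condition on the $C^1$ arcs of $\Gamma$, while \eqref{Pb} acts on the whole boundary.

Our hypotheses are as follows.
\begin{align}
&\mbox{$A\subseteq\R^3$ is the closure of a convex $C^2$-domain and $\Gamma\subset A$;}\label{H1}\\
&\mbox{$H\colon A\to\R$ is bounded and continuous;}\label{H2}\\
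&H^2\le K\mbox{ on $\partial A$, where $K$ is the Gauss curvature of $\partial A$.}\label{H3}
\end{align}
The choice $A=\R^3$ is allowed. Next, for some $0<c<1$ and $0<s\le\infty$ we assume Steffen's \emph{isoperimetric condition of type $(c,s)$}:
\begin{equation}\label{H4}
2|\V(T)|\le c\,\M(T)
\end{equation}
for all currents $T=\omega_\#[\![S^2]\!]$ with $\omega\in W^{1,2}(S^2,A)$ and mass $\M(T)\le s$. Here $\V(T)$ is the $H$-weighted volume enclosed by $T$, see Section \ref{sec:vol}. The initial datum has to satisfy
\begin{equation}\label{H5}
u_o\in\SA,\qquad 2\D(u_o)\le(1-c)s .
\end{equation}
We define
\[
\E(u):=\D(u)+2\V(u,u_o),\qquad\Lambda:=\tfrac{1+c}{1-c}\D(u_o),
\]
where $\V(u,u_o)$ is the weighted volume between $u$ and $u_o$. If $A$ is unbounded we put $\beta:=4\pi/\|H\|_\infty^2$. If $A$ is bounded, $\beta$ denotes the infimum of the Dirichlet energies of all non-constant weak solutions $\omega\in W^{1,2}(S^2,A)$ of $\Delta\omega=2H(\omega)N(\omega)$. In both cases $4\pi/\|H\|^2_\infty\le\beta\le\infty$, by Lemma \ref{lem:will}.

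\begin{theorem}\label{main}
Let $\Gamma$ be a rectifiable Jordan curve and assume \eqref{H1}--\eqref{H5}. Then there are a global weak solution $u$ with initial datum $u_o$ and a finite set $\Sigma\subset(0,\infty)$ with the following properties.
\begin{enumerate}
\item We have $\D(u(t))\le\Lambda$ for all $t$, and for all $0\le t_1\le t_2$
\begin{equation}\label{EI}
\E(u(t_2))+\int_{t_1}^{t_2}\!\int_B|\partial_tu|^2\,dx\,dt\le\E(u(t_1)).
\end{equation}
\item The map $t\mapsto u(t)\in W^{1,2}$ is right-continuous on $[0,\infty)$ and continuous outside $\Sigma$. At each time in $\Sigma$ the energy $\E$ drops by at least $(1-c)\beta$. Either $\Sigma=\varnothing$ or $\#\Sigma<\Lambda/\beta$.
\item $u$ is continuous on $\overline B\times((0,\infty)\setminus\Sigma)$, and $Du$ is locally H\"older continuous in $B\times((0,\infty)\setminus\Sigma)$.
\item For a.e.\ $t$ the trace of $u(t)$ is absolutely continuous, $\partial_ru(t)\in L^1(\partial B)$, and $\partial_ru\cdot\partial_\theta u=0$ a.e.\ on $\partial B$.
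\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{DS} it is assumed in addition that $\Gamma$ is of class $C^3$ and does not touch $\partial A$, that the principal curvatures $\kappa_1\le\kappa_2$ of $\partial A$ are bounded, and that $|H|\le\kappa_1$ in place of $|H|\le\sqrt{\kappa_1\kappa_2}$.

\begin{theorem}\label{thm:uni}
Assume in addition that $\gamma\in C^{1,1}$ with $\gamma'\ne0$, and that $H$ is Lipschitz. Then the solution of Theorem \ref{main} is the only global weak solution with initial datum $u_o$ that is right-continuous in $W^{1,2}$. It is also the only one for which $\E(u(t))$ is non-increasing and $\D(u(t))\le s$.
\end{theorem}

\begin{theorem}\label{thm:asy}
Assume \eqref{H1} and \eqref{H2}, and let $u$ be any global weak solution. Then every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges weakly in $W^{1,2}$ to a solution $u_*\in\SA\cap C^0(\overline B)\cap C^{1,\alpha}_{\rm loc}(B)$ of \eqref{plateau}. If $H$ is H\"older continuous, then $u_*\in C^2(B)$. For the solution of Theorem \ref{main} the convergence is strong, provided $\Lambda\le\beta$.
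\end{theorem}

The two structural conditions on $H$ are optimal.

\begin{theorem}\label{thm:sharp}
\strut
\begin{enumerate}
\item Let $A$ be as in \eqref{H1}, let $H$ satisfy \eqref{H2}, and suppose that $H(a)^2>K(a)$ for some $a\in\partial A$. Then there are a $C^2$ curve $\Gamma\subset A$ and a datum $u_o$ such that \eqref{H4} and \eqref{H5} hold, but no weak solution with values in $A$ attains $u_o$ strongly in $W^{1,2}$.
\item On $A=\R^3$ the function $H(\xi)=2(1+\xi_1^2+\xi_2^2)^{-2}$ satisfies \eqref{H4} with $c=1$ and $s=\infty$. If $\Gamma$ is the unit circle in the plane $\{\xi_3=0\}$, then no initial datum admits a global weak solution.
\end{enumerate}
\end{theorem}

Several questions remain open. We do not treat non-rectifiable curves, we do not know whether uniqueness persists below $C^{1,1}$, and we give no example with $\Sigma\ne\varnothing$. Theorem \ref{thm:asy} yields convergence of the whole trajectory only under a further hypothesis, for instance if \eqref{plateau} has finitely many solutions in $\SA$.

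\subsection{Technical aspects of the proofs}
We keep the variational framework of \cite{Ste,DSt} and the time discretization of \cite{CL2,BDS1,DS}. The analysis at the boundary is different.

\subsubsection*{A theorem of F.~and M.~Riesz type}
Condition \eqref{Pb} is a $\overline\partial$-problem for the Hopf differential in which $\Gamma$ does not appear. (This problem is also exploited in \cite{RS}.) Solving it explicitly, we show that $|\partial_ru|\le|\partial_\theta u|+|q|^{1/2}$ on $\partial B$, with $q$ in weak $L^1$. This extends Tsuji's theorem on minimal surfaces \cite{Ts} to the non-conformal maps occurring along the flow. It replaces the boundary $W^{2,2}$-estimates of \cite{DS}.

\subsubsection*{Concentration compactness and restarting}
The boundary estimate gives strong compactness below the energy level $\beta$, at the price of a logarithm. Hardy's inequality in time absorbs this logarithm. We follow the limit of the discrete scheme until its energy defect first reaches $(1-c)\beta$, and then restart it, in the spirit of \cite{Str1}.

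\subsubsection*{Uniqueness}
We use a Gronwall argument, as in the work of Rupflin \cite{Ru} and Wang \cite{Wa} on harmonic maps. The additional boundary term is controlled by a Morrey estimate for the measure $|\partial_ru|\,d\theta$, which remains valid at the three points $P_j$.

\subsection{Applications}
The classical criteria now yield flows without singular times.

\begin{corollary}
Let $\Gamma$ be rectifiable and $u_o\in\SA$. Assume \eqref{H1}--\eqref{H3} and one of the conditions
\[
\|H\|_\infty^2\,\D(u_o)\le\tfrac{2\pi}3,\qquad\mbox{or}\qquad A=\{|\xi|\le R\}\ \mbox{ and }\ \|H\|_\infty<\tfrac1R .
\]
Then Theorem \ref{main} applies with $\Sigma=\varnothing$, and the convergence in Theorem \ref{thm:asy} is strong.
\end{corollary}

\begin{proof}
By \eqref{iso} below, every bounded $H$ satisfies \eqref{H4} with $c=\frac23$ and $s=4\pi/\|H\|_\infty^2$. In the first case \eqref{H5} follows, and $\Lambda=5\D(u_o)<\beta$. In the second case, the divergence theorem for the field $\xi/3$ gives \eqref{H4} with $c=\frac23$ and $s=\infty$. Testing the equation of an $H$-sphere $\omega$ with $\omega$ gives $\D(\omega)\le R\|H\|_\infty\D(\omega)$. Hence $\beta=\infty$.
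\end{proof}

\section{Notation and preliminaries}

We write $B_r^+(x)=B\cap B_r(x)$, $I_r(x)=\partial B\cap B_r(x)$, $x^*=x/|x|$, and $(u)_G$ for the mean value of $u$ over $G$. The norm $\|\cdot\|_p$ is that of $L^p(B)$. Note that $|N(u)|\le\frac12|Du|^2$. The first lemma follows from the Courant--Lebesgue lemma, see \cite[Lemma I.4.3]{Str2}.

\begin{lemma}\label{lem:CL}
A subset of $\Ss$ on which $\D$ is bounded is bounded in $W^{1,2}$ and has equicontinuous traces. In particular $\SA$ is weakly sequentially closed, and weak convergence in $\SA$ implies uniform convergence of the traces and of the functions $\varphi_u$.
\end{lemma}

Consequently a weak solution is weakly continuous in $W^{1,2}$, with $u(t)\in\SA$ for every $t$.

We use the following interior estimate. It combines Rivi\`ere's continuity theorem \cite{Ri}, in the form \cite[Theorem 2.6]{DS}, with \cite[Lemma 8.1]{DS} and the Sobolev embedding.

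\begin{lemma}\label{lem:eps}
There are $\eps_o,C>0$, depending only on $\|H\|_\infty$, with the following property. Let $u\in W^{1,2}(B_r,\R^3)$ solve $-\Delta u+2\hat HN(u)=f$ weakly, where $f\in L^2$ and $\hat H$ is measurable with $|\hat H|\le\|H\|_\infty$. If $\int_{B_r}|Du|^2\le\eps_o^2$, then $u\in W^{2,2}(B_{r/2})$ and
\[
r^2\|D^2u\|^2_{L^2(B_{r/2})}+r\|Du\|^2_{L^4(B_{r/2})}+\Big(\osc_{B_{r/2}}u\Big)^2\le C\int_{B_r}\big(|Du|^2+r^2|f|^2\big)dx .
\]
\end{lemma}

For $x\in B$ with $d=1-|x|\le\frac14$, the trace and Poincar\'e inequalities in $W^{1,1}$ give
\begin{equation}\label{mean}
\big|(u)_{B_{d/8}(x)}-(u)_{I_d(x^*)}\big|\le\frac Cd\int_{B^+_{2d}(x^*)}|Du|\le C\|Du\|_{L^2(B^+_{2d}(x^*))}.
\end{equation}
Together with Lemma \ref{lem:eps}, this shows that every solution $u\in\SA$ of \eqref{Pa} is continuous on $\overline B$.

\begin{lemma}\label{lem:will}
Let $\omega\in W^{1,2}(S^2,\R^3)$ be a non-constant weak solution of $\Delta\omega=2\hat HN(\omega)$ with $|\hat H|\le\|H\|_\infty$. Then $\D(\omega)\ge4\pi/\|H\|^2_\infty$.
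\end{lemma}

\begin{proof}
By Lemma \ref{lem:eps} we have $\omega\in W^{2,2}$. The Hopf differential of $\omega$ is holomorphic, so $\omega$ is conformal. Thus $\omega$ induces a compactly supported integral varifold of mass $\D(\omega)$. Testing the equation with $Y\circ\omega$, for vector fields $Y$ on $\R^3$, shows that its mean curvature vector satisfies $|\vec H|\le2\|H\|_\infty$. For every such non-zero varifold, Simon's monotonicity formula gives $\int|\vec H|^2\ge16\pi$; see \cite[Appendix A]{KS}.
\end{proof}

\section{The $H$-volume functional}\label{sec:vol}

\subsection{Definitions}
We recall the following facts from \cite{Ste,DSt}. A map $u\in W^{1,2}(B,\R^3)$ induces the integer rectifiable current $J_u=u_\#[\![B]\!]$, and
\[
\M(J_u-J_v)\le\tfrac12\int_{\{u\ne v\}}|Du|^2+|Dv|^2 .
\]
If $u$ and $v$ have the same trace, gluing them gives a $W^{1,2}$ map of $S^2$ which represents $J_u-J_v$. A closed integer rectifiable $2$-current $T$ of finite mass is the boundary of a unique $3$-current with multiplicity function $i_T\in BV(\R^3,\mathbb Z)$. The isoperimetric inequality reads
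\begin{equation}\label{iso}
\|i_T\|_{L^1}\le(36\pi)^{-1/2}\,\M(T)^{3/2}.
\end{equation}
If $T$ is supported in a closed convex set, then so is $i_T$. We put $\V(T)=\int i_TH\,d\xi$ and $\V(u,v)=\V(J_u-J_v)$. Clearly $\V(u,v)+\V(v,w)=\V(u,w)$.

Let $n$ be the outer unit normal of $\partial A$ and $S=Dn\ge0$ its shape operator, so that $K=\det S$. We extend $H$ to $\R^3$ by
\begin{equation}\label{ext}
H(a+tn(a)):=H(a)\det\big(I+tS(a)\big)^{-1/2},\qquad a\in\partial A,\ t\ge0 .
\end{equation}
The extension is continuous and has the same supremum norm.

\subsection{Properties of the $H$-volume}

\begin{lemma}\label{lem:vol}
For $u,v\in\Ss$ the current $J_u-J_v$ is closed. Moreover:
\begin{enumerate}
\item If $u,v\in\SA$ and $\D(u)+\D(v)\le s$, then $2|\V(u,v)|\le c\,(\D(u)+\D(v))$.
\item If $y=v-u$ is bounded, then
\[
\Big|\V(v,u)-\int_0^1\!\!\int_BH(u+\tau y)N(u+\tau y)\cdot y\,dx\,d\tau\Big|\le\|H\|_\infty\big(L\|y\|_{L^\infty(\partial B)}\big)^{3/2}.
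\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_\eps,v_\eps$ be the mollifications of $u,v$ in the angular variable. They converge in $W^{1,2}$, and they take values in any closed convex set which contains the values of $u$ and $v$. Their traces are smooth, have length at most $L$, and converge uniformly. Observe that the ruled surface between two closed curves $g,\tilde g$ of length at most $L$ has area at most $L\|g-\tilde g\|_\infty$.

Write the traces of $u,v$ as $\gamma_0\circ\phi$ and $\gamma_0\circ\tilde\phi$, where $\gamma_0$ is the constant speed parametrization of $\Gamma$. Let $\phi_\eps,\tilde\phi_\eps$ be mollifications of $\phi,\tilde\phi$. We join the trace of $u_\eps$ linearly to $\gamma_0\circ\phi_\eps$. From there we pass to $\gamma_0\circ\tilde\phi_\eps$ through the curves $\gamma_0((1-\tau)\phi_\eps+\tau\tilde\phi_\eps)$, and then linearly to the trace of $v_\eps$. The resulting Lipschitz annulus has area $o(1)$. Gluing it to $u_\eps$ and $v_\eps$ gives spherical currents $T_\eps\wto J_u-J_v$ with $\M(T_\eps)\le\D(u)+\D(v)+o(1)$. In particular $J_u-J_v$ is closed.

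(i) Projecting $u,v$ onto $A\cap\{|\xi|\le R\}$ does not increase $\D$, and it changes the currents by a mass which tends to $0$ as $R\to\infty$. By \eqref{iso} we may therefore assume that $u$ and $v$ are bounded. The $T_\eps$ then lie in a fixed bounded part of $A$. After homotheties with centre in $A$ and ratios $\le1$ tending to $1$, we have $\M(T_\eps)\le s$. By compactness in $BV$, the functions $i_{T_\eps}$ converge in $L^1$ to the multiplicity function of $J_u-J_v$. Now we pass to the limit in \eqref{H4}.

(ii) The map $(\tau,x)\mapsto u+\tau y$ has an integrable Jacobian. By the area formula it induces a $3$-current $Q$ with multiplicity $i_Q\in L^1(\R^3,\mathbb Z)$, and the double integral equals $\int i_QH$. We apply Stokes' theorem to the same homotopy between $u_\eps$ and $v_\eps$, whose lateral boundary is a ruled surface. Letting $\eps\to0$ we obtain
\[
\M(J_v-J_u-\partial Q)\le L\|y\|_{L^\infty(\partial B)}.
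\]
The claim follows from \eqref{iso}.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.1]{DSt}.

\begin{lemma}\label{lem:coer}
Let $u_k\wto u$ in $\SA$, with $\D(u_k)\le s$. Then
\[
(1-c)\D(u_k-u)-o(1)\le\E(u_k)-\E(u)\le(1+c)\D(u_k-u)+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $\tilde u_k=u+(1-\eps/|u_k-u|)_+(u_k-u)$. This map has values in $A$, and for large $k$ it has the same trace as $u$. We have $|\tilde u_k-u_k|\le\eps$ and $|D(\tilde u_k-u)|\le|D(u_k-u)|$, and the measure of $\{\tilde u_k\ne u\}$ tends to $0$. Hence
\[
\M(J_{\tilde u_k}-J_u)\le\D(u_k-u)+o(1)=\D(u_k)-\D(u)+o(1).
\]
The right-hand side is less than $s$ for large $k$, because $\D(u)>0$. So \eqref{H4} gives $2|\V(\tilde u_k,u)|\le c\D(u_k-u)+o(1)$. By Lemma \ref{lem:vol}(ii) we have $|\V(u_k,\tilde u_k)|\le C\eps$. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

The curvature condition \eqref{H3} is used only in the following lemma.

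\begin{lemma}\label{lem:bar}
Let $\Pi$ be the nearest point projection onto $A$. If $v\in\Ss$ and $v-\Pi v$ is bounded, then $\E(\Pi v)\le\E(v)$.
\end{lemma}

\begin{proof}
Almost everywhere on $\{v\in A\}$ we have $Dv=D(\Pi v)$. At a point where $v\notin A$ we write $v=a+dn(a)$ with $a=\Pi v$, and $p_\alpha=D_\alpha(\Pi v)\in T_a\partial A$. Let $v_\tau=\Pi v+\tau(v-\Pi v)$. The tangential part of $D_\alpha v_\tau$ is $(I+\tau dS)p_\alpha$. Hence, by \eqref{ext},
\[
2\Big|\int_0^1H(v_\tau)N(v_\tau)\cdot(v-\Pi v)\,d\tau\Big|=2|H(a)|\,|p_1\times p_2|\int_0^d\det(I+tS)^{1/2}dt .
\]
Every positive semidefinite symmetric operator $Z$ on $T_a\partial A$ satisfies $\sum_\alpha Zp_\alpha\cdot p_\alpha\ge2\sqrt{\det Z}\,|p_1\times p_2|$. Taking $Z=S(I+tS)$ we find
\begin{align*}
\tfrac12|Dv|^2-\tfrac12|D(\Pi v)|^2&\ge\int_0^d\sum_\alpha S(I+tS)p_\alpha\cdot p_\alpha\,dt\\
&\ge2\sqrt{K(a)}\,|p_1\times p_2|\int_0^d\det(I+tS)^{1/2}dt .
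\end{align*}
We integrate over $B$ and use \eqref{H3} and Lemma \ref{lem:vol}(ii). This gives $2|\V(v,\Pi v)|\le\D(v)-\D(\Pi v)$.
\end{proof}

\section{A-priori estimates up to the boundary}

In this section $d\zeta$ denotes area measure. We use the following classical facts on Hardy spaces \cite{Du}.
\begin{itemize}
\item (Kolmogorov) The boundary values of a holomorphic function $\Phi$ on $B$ with $\re\Phi\ge0$ satisfy $|\{|\Phi|>\lambda\}|\le C|\Phi(0)|/\lambda$. A holomorphic function whose imaginary part is the Poisson integral of a finite measure lies in $H^p$ for all $p<1$.
\item (Smirnov) A function in $H^p$ with integrable boundary values lies in $H^1$.
\item (Hardy--Littlewood) A function in $H^1$ has an integrable non-tangential maximal function.
\end{itemize}

\begin{lemma}\label{lem:kol}
For $F\in L^1(B,\C)$ let $\mathcal CF(z)$ denote one of the integrals
\[
\int_B\frac{F(\zeta)}{\zeta-z}\,d\zeta,\qquad\int_B\frac{F(\zeta)}{1-\bar\zeta z}\,d\zeta .
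\]
As $r\uparrow1$ outside a null set, the functions $\theta\mapsto\mathcal CF(re^{i\theta})$ converge in measure. The limit $\mathcal C^*F$ satisfies $|\{|\mathcal C^*F|>\lambda\}|\le C\|F\|_1/\lambda$.
\end{lemma}

\begin{proof}
For a.e.\ $r\in(\frac12,1)$ the integrals converge absolutely for a.e.\ $\theta$. Fix such an $r$ and split $B$ into $\{|\zeta|>r\}$ and $\{|\zeta|<r\}$. Up to conjugation and a unimodular factor, each part has the form $\int(1-ae^{i\theta})^{-1}d\mu(a)$, where $\mu$ is a complex measure on $\overline B$ of variation at most $2\|F\|_1$. For $\mu\ge0$ this is the boundary value of a holomorphic function with positive real part, whose value at $0$ is $\mu(\overline B)$. So the weak type bound holds on the circle of radius $r$, uniformly in $r$. For $F\in C_0^\infty(B)$ the function $\mathcal CF$ is continuous on $\overline B$, and the lemma follows by density.
\end{proof}

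\begin{theorem}\label{thm:riesz}
Let $u\in W^{1,2}(B,\R^3)$ have a continuous trace of bounded variation. Assume that $\Delta u\in L^1(B)$ and that \eqref{Pb} holds for some $f\in L^2$. Put $m=\|f\|_2\|Du\|_2$. Then the following holds, with an absolute constant $C$.
\begin{enumerate}
\item $\int_{B_r^+(x)}|\h[u]|\le Crm$ for all $x$ and $r$.
\item The trace of $u$ is absolutely continuous, and there is a function $\partial_ru\in L^1(\partial B,\R^3)$ such that for all $y\in W^{1,2}\cap L^\infty(B,\R^3)$
\begin{equation}\label{green}
\int_B\big(Du\cdot Dy+\Delta u\cdot y\big)dx=\int_{\partial B}\partial_ru\cdot y\,d\theta .
\end{equation}
\item Almost everywhere on $\partial B$ we have $\partial_ru\cdot\partial_\theta u=0$ and
\begin{equation}\label{flux}
|\partial_ru|\le|\partial_\theta u|+|q|^{1/2},\qquad\mbox{where }\ |\{|q|>\lambda\}|\le Cm/\lambda\ \mbox{ for all }\lambda>0 .
\end{equation}
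\item There is $M\in L^1(\partial B)$ with $|u(x)-u(x')|\le|x-x'|\,(M(x)+M(x'))$ for $x,x'\in\partial B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: The Hopf differential.}
Let $u_z=\frac12(D_1u-iD_2u)$ and $G=2f\cdot u_z$. Then $\h=\h[u]=4u_z\cdot u_z$ and $\|G\|_1\le m$, and \eqref{Pb} reads $\re\int\h\,\overline\partial\eta=\re\int G\eta$. Let $P(z)=z^3-1$. For $\chi\in C_0^\infty(B,\C)$ we define
\[
\eta_1(\zeta)=\frac1\pi\int_B\frac{P(\zeta)\,\chi(z)}{P(z)(\zeta-z)}\,dz,\qquad
\eta_2(\zeta)=\frac1\pi\int_B\frac{P(\zeta)\,\overline{\chi(z)}}{\overline{P(z)}(1-\zeta\bar z)}\,dz .
\]
Then $\overline\partial\eta_1=\chi$, the function $\eta_2$ is holomorphic near $\overline B$, and $\eta_2=-\zeta^2\overline{\eta_1}$ on $\partial B$. Hence $\eta_1+\eta_2\in\mathcal C^*(B)$. We insert this field and apply Fubini's theorem. Since $\chi$ is arbitrary,
\begin{equation}\label{rep}
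\h(z)=\frac1{\pi P(z)}\int_B\bigg[\frac{P(\zeta)G(\zeta)}{\zeta-z}+\frac{\overline{P(\zeta)G(\zeta)}}{1-\bar\zeta z}\bigg]d\zeta .
\end{equation}
A partial fraction decomposition in $z$ turns this into
\[
\h(z)=\frac1\pi\int_B\bigg[\frac{G(\zeta)}{\zeta-z}-\frac{\bar\zeta^3\,\overline{G(\zeta)}}{1-\bar\zeta z}\bigg]d\zeta+\sum_{j=1}^3\frac{a_j}{z-P_j},\qquad|a_j|\le C\|G\|_1 .
\]
As $|1-\bar\zeta z|\ge|\zeta-z|$ in $B$, assertion (i) follows. By Lemma \ref{lem:kol}, $z^2\h$ has boundary values $q$ in measure, and $q$ obeys the bound in \eqref{flux}.

The function $q$ is real. Indeed, let $X(z)=\frac1\pi\int_BP(\zeta)G(\zeta)(\zeta-z)^{-1}d\zeta$. If $G\in C_0^\infty(B)$, then on $\partial B$ the right-hand side of \eqref{rep}, multiplied by $z^2$, equals $(z^2X-z\overline X)/(z^3-1)$, which is real. The general case follows by density.

\textbf{Step 2: Boundary values of the gradient.}
Write $u=v+w$, where $v$ is harmonic and $w\in W_0^{1,2}$. Then $w$ is the Green potential of $\Delta u$, and
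\[
w_z(z)=\frac1{4\pi}\int_B\Big[\frac1{z-\zeta}+\frac{\bar\zeta}{1-\bar\zeta z}\Big]\Delta u(\zeta)\,d\zeta .
\]
By Lemma \ref{lem:kol} and density, $2zw_z$ has in measure the boundary values
\[
\nu_w(z)=\frac1{2\pi}\int_B\frac{1-|\zeta|^2}{|z-\zeta|^2}\,\Delta u(\zeta)\,d\zeta ,
\]
and $\nu_w\in L^1(\partial B,\R^3)$. The function $2zv_z=r\partial_rv-i\partial_\theta v$ is holomorphic, and $\partial_\theta v$ is the Poisson integral of a finite measure. So $2zv_z\in H^p$ for $p<1$. Its boundary values are $\nu_v-i\dot u$, where $\nu_v$ is real and $\dot u\in L^1$ is the a.e.\ derivative of the trace. With $\nu=\nu_v+\nu_w$ we conclude that
\[
q=(\nu-i\dot u)\cdot(\nu-i\dot u)=|\nu|^2-|\dot u|^2-2i\,\nu\cdot\dot u\quad\mbox{a.e.\ on }\partial B .
\]
Thus $\nu\cdot\dot u=0$ and $|\nu|\le|\dot u|+|q|^{1/2}$. In particular $\nu$ and $\nu_v$ are integrable, and Smirnov's theorem gives $v_z\in H^1$.

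\textbf{Step 3: Conclusion.}
Since $v_z\in H^1$, the functions $\partial_\theta v(r\,\cdot)$ and $\partial_rv(r\,\cdot)$ converge in $L^1(\partial B)$. So the trace is absolutely continuous, and $\int_BDv\cdot Dy=\int_{\partial B}\nu_v\cdot y$ for smooth $y$. Let $\hat y$ be the harmonic extension of $y|_{\partial B}$. Testing the equation for $w$ with $y-\hat y$ gives
\[
\int_BDw\cdot Dy+\Delta u\cdot y=\int_B\Delta u\cdot\hat y=\int_{\partial B}\nu_w\cdot y .
\]
By approximation, (ii) and (iii) hold with $\partial_ru:=\nu$. For (iv), we integrate $Dv$ along a path which runs radially from $x$ to depth $|x-x'|/4$, then along a circle, and then radially to $x'$. This gives (iv), with $M$ a multiple of a non-tangential maximal function of $Dv$.
\end{proof}

\section{The time discrete variational formulation}

We set
\[
\K=\{v\in\SA:\D(v)\le\Lambda\},\qquad\W=\{u_o\}\cup\{v\in\K:\E(v)<\E(u_o)\}.
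\]
By \eqref{H5} we have $\Lambda+\D(u_o)\le s$. Lemma \ref{lem:vol}(i) therefore gives
\begin{equation}\label{low}
(1-c)\D(v)-c\D(u_o)\le\E(v)\quad\mbox{for }v\in\K .
\end{equation}
Since $\E(u_o)=\D(u_o)$, it follows that $\D<\Lambda$ on $\W$.

\begin{lemma}\label{lem:min}
Let $z\in\W$ and $h>0$. The functional $\F(v)=\E(v)+\frac1{2h}\|v-z\|_2^2$ attains its minimum on $\K$. Every minimizer $u$ lies in $\W$ and solves $(P_f)$ with $f=(z-u)/h$.
\end{lemma}

\begin{proof}
The set $\K$ is weakly compact, and $\E$ is weakly lower semicontinuous on it by Lemma \ref{lem:coer}. So a minimizer $u$ exists. Either $u=z$ or $\E(u)<\E(z)$. Hence $u\in\W$ and $\D(u)<\Lambda$.

Let $y_\sigma$, $\sigma\downarrow0$, be a family of maps with
\begin{equation}\label{adm}
u+y_\sigma\in\Ss,\qquad\|y_\sigma\|_\infty\le C\sigma,\qquad\D(y_\sigma)=o(\sigma).
\end{equation}
For small $\sigma$ we have $\Pi(u+y_\sigma)\in\K$. Lemma \ref{lem:bar} gives $\F(u)\le\F(\Pi(u+y_\sigma))\le\F(u+y_\sigma)$. By Lemma \ref{lem:vol}(ii) this means
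\begin{equation}\label{var}
0\le\int_BDu\cdot Dy_\sigma+\big(2H(u)N(u)-f\big)\cdot y_\sigma\,dx+o(\sigma).
\end{equation}
The choice $y_\sigma=\pm\sigma y$ with $y\in C_0^\infty$ yields \eqref{Pa}. If $\phi_\sigma$ is the flow of $\eta\in\mathcal C^*(B)$, then $u\circ\phi_\sigma\in\K$ for small $|\sigma|$, and $J_{u\circ\phi_\sigma}=J_u$. Differentiating $\F(u\circ\phi_\sigma)$ at $\sigma=0$ yields \eqref{Pb}. Thus Theorem \ref{thm:riesz} applies to $u$.

It remains to prove \eqref{Pc}. Since $\partial_ru\in L^1$, we may assume that $\psi$ is Lipschitz on $[a,b]$. We extend $\psi$ by $\varphi=\varphi_u$ outside $[a,b]$ (modulo $2\pi$). Let $y_\sigma$ be the harmonic extension of
\[
g_\sigma=\gamma\big(\varphi+\sigma(\psi-\varphi)\big)-\gamma(\varphi).
\]
The first two conditions in \eqref{adm} are clear. Choose an open interval $I\supset[a,b]$ such that $\varphi(\overline I)$ lies in $\mathcal R$ and has length less than $2\pi$. Then $\gamma$ is bi-Lipschitz on $\varphi(\overline I)$. For $\theta,\theta'\in I$, monotonicity gives $|\psi(\theta)-\psi(\theta')|\le|\varphi(\theta)-\varphi(\theta')|+C|\theta-\theta'|$. By the uniform continuity of $\gamma'$ and Theorem \ref{thm:riesz}(iv), there are $\eps_\sigma\to0$ and $M_1\in L^1$ with
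\[
|g_\sigma(\theta)-g_\sigma(\theta')|\le\min\big\{C\sigma,\ \eps_\sigma|\theta-\theta'|\,(M_1(\theta)+M_1(\theta'))\big\},\qquad\theta,\theta'\in I .
\]
We estimate $\D(y_\sigma)$ by the Douglas integral. Pairs of points not both in $I$ contribute $O(\sigma^2)$, and therefore
\[
\D(y_\sigma)\le C\sigma^2+C\int_I\int_\R\min\Big\{\frac{\sigma}{|t|},\eps_\sigma M_1(\theta)\Big\}^2dt\,d\theta\le C\sigma^2+C\sigma\eps_\sigma\|M_1\|_{L^1}.
\]
So \eqref{adm} holds. Now \eqref{var} and \eqref{green} give $0\le\int_{\partial B}\partial_ru\cdot g_\sigma+o(\sigma)$. Since $g_\sigma/\sigma\to\gamma'(\varphi)(\psi-\varphi)$ uniformly on $[a,b]$, we obtain \eqref{Pc}.
\end{proof}

\section{Concentration compactness principle}

\begin{theorem}\label{thm:comp}
Let $u_k\in\SA$ satisfy \eqref{Pa} and \eqref{Pb} with right-hand sides $f_k$, and let $u_k\wto u$ in $W^{1,2}$. Put $g_k=2+\|f_k\|_2$ and assume that
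\[
\|u_k-u\|_2\,g_k\log g_k\to0,\qquad\limsup_{k\to\infty}\D(u_k-u)<\beta .
\]
Then $u_k\to u$ strongly in $W^{1,2}$.
\end{theorem}

\begin{proof}
Choose $r_k>0$ with $\|u_k-u\|_2/r_k\to0$ and $r_kg_k\log g_k\to0$. We call a disc $B_\rho(x)$ \emph{admissible} if $\rho\le r_k$ and $B_{2\rho}(x)\subseteq B$. Let $\delta_k^2$ be the supremum of $\int|Du_k|^2$ over admissible discs.

\textbf{Step 1: $\delta_k\to0$.}
Otherwise $\delta_k>\eps$ along a subsequence, for some $\eps\in(0,\eps_o]$. Let $B_{\rho_k}(x_k)$ be an admissible disc of least radius on which $\int|Du_k|^2=\eps^2$. Put $v_k(x)=u_k(x_k+\rho_kx)$. Along a subsequence the domains of the $v_k$ converge to a plane or a half-plane $\Omega\supseteq B_2(0)$. The rescaled right-hand sides have $L^2$-norm at most $\rho_kg_k\to0$.

By the minimality of $\rho_k$ and Lemma \ref{lem:eps}, the gradients $Dv_k$ are bounded in $W^{1,2}_{\rm loc}(\Omega)$. Hence a subsequence of $v_k-(v_k)_{B_1(0)}$ converges strongly in $W^{1,2}_{\rm loc}(\Omega)$ to a non-constant map $\omega$. It solves
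\[
\Delta\omega=2\hat HN(\omega),\qquad|\hat H|\le\|H\|_\infty,
\]
where $\hat H$ is a weak$^*$ limit of $H(v_k)$. If $A$ is bounded, we need not subtract the means. In that case $\omega$ has values in $A$ and $\hat H=H(\omega)$. The energy of $u$ on shrinking discs tends to $0$, so $\D(\omega)\le\limsup\D(u_k-u)<\beta$. By Theorem \ref{thm:riesz}(i), the integral of $|\h[v_k]|$ over the part of $B_R(0)$ in the domain is at most $CR\rho_kg_k\to0$. Thus $\omega$ is conformal.

Suppose that $\Omega$ is a half-plane. The traces of the $u_k$ are equicontinuous, so the trace of $\omega$ is constant. We transfer $\omega$ conformally to $B$ and apply Theorem \ref{thm:riesz} with $f=0$. This shows that the normal derivative of $\omega$ vanishes. Hence the extension of $\omega$ by its boundary value solves the same equation in $\R^2$.

In both cases, since a point has zero capacity, $\omega$ defines a non-constant weak solution on $S^2$ with energy less than $\beta$. This contradicts Lemma \ref{lem:will} if $A$ is unbounded, and the definition of $\beta$ if $A$ is bounded.

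\textbf{Step 2: $\sup_{x\in\overline B}\osc_{B_{r_k}^+(x)}u_k\to0$.}
If $B_\rho(x)$ is admissible, Lemma \ref{lem:eps} bounds the oscillation of $u_k$ on $B_{\rho/2}(x)$ by $C(\delta_k+r_kg_k)$. This settles all $x$ with $1-|x|\ge3r_k$.

Now let $d=1-|x|\le4r_k$ and $0<\lambda<1$. The part of $B^+_{2d}(x^*)$ within distance $\lambda d$ of $\partial B$ has area at most $C\lambda d^2$. The remaining part is covered by $C(\lambda)$ admissible discs. Therefore
\[
\frac1d\int_{B^+_{2d}(x^*)}|Du_k|\le C\sqrt\lambda+C(\lambda)\delta_k .
\]
By \eqref{mean} and the equicontinuity of the traces, $|u_k(x)-u_k(x^*)|\to0$ uniformly for such $x$. The claim follows.

\textbf{Step 3: Convergence of the energies.}
We extend $u$ and $u_k$ across $\partial B$ by inversion. Let $u^{(k)}$ be the mollification of $u$ at scale $r_k$, and put $y_k=u_k-u^{(k)}$. Then $u^{(k)}\to u$ in $W^{1,2}(B)$ and $\|y_k\|_2\le Cr_k$. The mollifications of $u$ and of $u_k$ differ by at most $C\|u_k-u\|_2/r_k$. Together with Step 2 this gives $\|y_k\|_\infty\to0$. By \eqref{green},
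\[
\int_BDu_k\cdot Dy_k=\int_B\big(f_k-2H(u_k)N(u_k)\big)\cdot y_k+\int_{\partial B}\partial_ru_k\cdot y_k .
\]
The first integral on the right is at most $Cg_kr_k+C\|y_k\|_\infty\to0$ in absolute value. For the second we use \eqref{flux}, with $m\le Cg_k$ and $\int_{\partial B}|\partial_\theta u_k|=L$. The weak type bound for $q=q_k$ implies
\[
\int_{\{|q|>g_k^2\}}|q|^{1/2}\le C,\qquad\int_{\{|q|\le g_k^2\}}|q|\le Cg_k\log g_k .
\]
Moreover $\|y_k\|^2_{L^2(\partial B)}\le C\|y_k\|_2\|y_k\|_{W^{1,2}}\le Cr_k$. Hence
\[
\int_{\partial B}|\partial_ru_k||y_k|\le(L+C)\|y_k\|_\infty+C\,(r_kg_k\log g_k)^{1/2}\to0 .
\]
It follows that $\lim\int|Du_k|^2=\lim\int Du_k\cdot Du^{(k)}=\int|Du|^2$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $u_k$ solve $(P_{f_k})$. If $u_k\to u$ in $W^{1,2}$ and $f_k\wto f$ in $L^2$, then $u$ solves $(P_f)$.
\end{lemma}

\begin{proof}
We pass to the limit directly in \eqref{Pa} and \eqref{Pb}. By \eqref{flux} the functions $\partial_ru_k$ are bounded in $L^1(\partial B)$. By \eqref{green} they converge to $\partial_ru$ as distributions, and hence weakly$^*$ as measures.

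Let $[a,b]$ and $\psi$ be admissible in \eqref{Pc} for $u$. We may assume $\varphi_u(a)<\varphi_u(b)$, since otherwise $\psi=\varphi_u$. Let $\psi_k$ be the composition of $\psi$ with the increasing affine map from $\varphi_u([a,b])$ onto $\varphi_{u_k}([a,b])$. For large $k$ it is admissible for $u_k$. The functions $\gamma'(\varphi_{u_k})(\psi_k-\varphi_{u_k})$ are continuous, vanish at $a$ and $b$, and converge uniformly on $[a,b]$. So \eqref{Pc} holds in the limit.
\end{proof}

\section{The approximation scheme; proof of Theorem \ref{main}}

\subsection{The flow up to the first singular time}

\begin{proposition}\label{prop:stage}
For every $z\in\W$ there are $T\in(0,\infty]$ and $u\in C^0([0,\infty);L^2)$, with values in $\K$, $u(0)=z$ and $\partial_tu\in L^2(B\times(0,\infty))$, such that:
\begin{enumerate}
\item $u(t)$ solves $(P_{-\partial_tu(t)})$ for a.e.\ $t<T$;
\item $u\in C^0([0,T);W^{1,2})$, and \eqref{EI} holds for $0\le t_1\le t_2<T$;
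\item if $T<\infty$, then $\E(u(T))\le\lim_{t\uparrow T}\E(u(t))-(1-c)\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The limit of the scheme.}
Let $h_k\downarrow0$. Put $z_0=z$, and let $z_j$ be a minimizer from Lemma \ref{lem:min} with step $h_k$ and datum $z_{j-1}$. For $t\in((j-1)h_k,jh_k]$ we set
\[
u_k(t)=z_j,\qquad f_k(t)=(z_{j-1}-z_j)/h_k,\qquad e_k(t)=\E(z_j),
\]
and for $t\le0$ we set $u_k(t)=z$ and $e_k(t)=\E(z)$. By minimality and \eqref{low}, the $e_k$ are non-increasing and uniformly bounded, and $f_k$ is bounded in $L^2(B\times(0,\infty))$. In particular $\|u_k(t)-u_k(t')\|_2^2\le C(|t-t'|+h_k)$.

By the theorems of Arzel\`a--Ascoli and Helly we may pass to a subsequence such that
\[
u_k(t)\wto u(t)\ \mbox{ in }W^{1,2}\quad\mbox{and}\quad e_k(t)\to e(t)\qquad\mbox{for every }t\ge0,
\]
and such that $f_k\wto-\partial_tu$ in $L^2(B\times(0,\infty))$. The map $u$ is weakly continuous with values in $\K$. By Lemma \ref{lem:coer}, $\E(u(t))$ is lower semicontinuous in $t$ and $\E(u(t))\le e(t)\le\E(z)$. We define
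\[
T=\inf\big\{t>0:\ e(t-)-\E(u(t))\ge(1-c)\beta\big\}.
\]
Lower semicontinuity shows that $\E(u(t))$ and $e(t-)$ both tend to $\E(z)$ as $t\downarrow0$. So $T>0$. It also shows that
\begin{equation}\label{drop}
e(T-)-\E(u(T))\ge(1-c)\beta\qquad\mbox{if }T<\infty .
\end{equation}

\textbf{Step 2: The equation.}
By Fatou's lemma, for a.e.\ $t<T$ there is a subsequence along which $f_k(t)$ converges weakly in $L^2$. Lemma \ref{lem:coer} gives
\[
(1-c)\limsup_{k\to\infty}\D(u_k(t)-u(t))\le e(t)-\E(u(t))<(1-c)\beta .
\]
By Theorem \ref{thm:comp}, $u_k(t)\to u(t)$ strongly along this subsequence. Hence
\begin{equation}\label{eE}
e(t)=\E(u(t))\quad\mbox{for a.e.\ }t<T .
\end{equation}
By Lemma \ref{lem:coer} again, the whole sequence $u_k(t)$ converges strongly for these $t$. Dominated convergence now shows that $u$ solves \eqref{flow} weakly in $B\times(0,T)$. By Lemma \ref{lem:stab}, for a.e.\ $t<T$ the map $u(t)$ solves $(P_f)$, where $f$ is the weak limit of $f_k(t)$ along the above subsequence. Comparing \eqref{Pa} with \eqref{flow} gives $f=-\partial_tu(t)$. This proves (i).

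\textbf{Step 3: Continuity in $W^{1,2}$.}
Fix $t_o\in(0,T)$ and a sign $\pm$. For small $\tau>0$ put
\[
g(\tau)=2+\|\partial_tu(t_o\pm\tau)\|_2,\qquad\bar g(\tau)=\frac1\tau\int_0^\tau g .
\]
By Hardy's inequality $g\bar g$ is integrable near $0$, whereas $1/(\tau|\log\tau|)$ is not. So there are $\tau_j\downarrow0$, avoiding any given null set, with
\[
\tau_j\,|\log\tau_j|\,g(\tau_j)\,\bar g(\tau_j)\to0 .
\]
We choose them so that (i) and \eqref{eE} hold at $t_j=t_o\pm\tau_j$. For large $j$ we have $g(\tau_j)\le1/\tau_j$. Moreover $\|u(t_j)-u(t_o)\|_2\le\tau_j\bar g(\tau_j)$. Thus the first hypothesis of Theorem \ref{thm:comp} holds for the sequence $u(t_j)$. The second one holds because
\[
(1-c)\limsup_{j\to\infty}\D(u(t_j)-u(t_o))\le e(t_o-)-\E(u(t_o))<(1-c)\beta .
\]
Therefore $u(t_j)\to u(t_o)$ strongly, and $e(t_o\pm)=\E(u(t_o))$. It follows that $\E(u(t))=e(t)$ is continuous on $[0,T)$. Lemma \ref{lem:coer} gives $u\in C^0([0,T);W^{1,2})$, and \eqref{drop} gives (iii).

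\textbf{Step 4: The energy inequality.}
We use De Giorgi's interpolation, cf.\ \cite[Theorem 3.1.4]{AGS}. For $t=(j-1)h_k+r$ with $0<r\le h_k$, let $\tilde u_k(t)$ minimize $\E(v)+\frac1{2r}\|v-z_{j-1}\|_2^2$ on $\K$. Put $\tilde f_k(t)=(z_{j-1}-\tilde u_k(t))/r$. The minimum value is a concave function of $1/r$, it is at most $\E(z_{j-1})$, and its $r$-derivative is $-\frac12\|\tilde f_k(t)\|_2^2$ for a.e.\ $r$. Integrating in $r$ and summing over $j$, we obtain
\[
e_k(t_2)+\tfrac12\int_{t_1+h_k}^{t_2}\big(\|f_k\|_2^2+\|\tilde f_k\|_2^2\big)\,dt\le e_k(t_1).
\]
For $0<t<T$ we have $\tilde u_k(t)\wto u(t)$ and $\limsup\E(\tilde u_k(t))\le e(t-)=\E(u(t))$. So the convergence is strong. By Lemma \ref{lem:min} and \eqref{Pa}, $\tilde f_k(t)\to-\partial_tu(t)$ in the sense of distributions for a.e.\ $t<T$. Now \eqref{EI} follows from weak lower semicontinuity and Fatou's lemma.
\end{proof}

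\subsection{The global solution}
We apply Proposition \ref{prop:stage} with $z=u_o$. If $T<\infty$, then $u(T)\in\W$, and we restart from $u(T)$. We continue in this way and let $\Sigma$ be the set of restarting times. Each restart lowers $\E$ by at least $(1-c)\beta$. By \eqref{low} the total decrease of $\E$ is less than $(1+c)\D(u_o)=(1-c)\Lambda$. So the process ends after fewer than $\Lambda/\beta$ restarts, if there are any. The concatenated map is continuous in $L^2$. It is a global weak solution and satisfies (i) and (ii) of Theorem \ref{main}. Assertion (iv) is contained in Theorem \ref{thm:riesz}.

\subsection{Regularity}
It remains to prove (iii). Let $[t_1,t_2]$ be an interval that does not meet $\Sigma$, and write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$. Since $u\in C^0([t_1,t_2];W^{1,2})$, the quantity
\[
\delta(r)^2=\sup_{x\in\overline B,\ t\in[t_1,t_2]}\int_{B_r^+(x)}|Du(t)|^2+\sup_{x,t}\int_{Q_r(x,t)\cap(B\times[t_1,t_2])}|\partial_tu|^2
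\]
tends to $0$ as $r\to0$. Consider a cylinder $Q_r\subset B\times[t_1,t_2]$ for which $\delta=\delta(r)$ is small. We rescale it to $Q_1$, subtract the mean value of $u$, and call the resulting map $v$. Lemma \ref{lem:eps}, applied on time slices, gives $\|v\|_{W^{2,1}_2(Q_{1/2})}\le C\delta$. By the parabolic Sobolev embedding,
\[
\|Dv\|_{L^4(Q_{1/2})}+\|v\|_{L^{12}(Q_{1/2})}\le C\delta .
\]
We write the equation as $\partial_tv-\Delta v=b\,Dv$ with $|b|\le C|Dv|$. Let $\zeta$ be a cut-off function which equals $1$ on $Q_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/2}$. Then $(\partial_t-\Delta-bD)(\zeta v)$ has $L^3$-norm at most $C\delta$.

For $p\in\{2,3\}$, the embedding $\|Dw\|_{L^{4p/(4-p)}}\le C\|w\|_{W^{2,1}_p}$ gives $\|bDw\|_{L^p}\le C\delta\|w\|_{W^{2,1}_p}$. By the $L^p$-theory of the heat equation \cite{LSU}, for small $\delta$ the Cauchy--Dirichlet problem for $\partial_t-\Delta-bD$ is thus uniquely solvable in both spaces $W^{2,1}_p$. It follows that $\|\zeta v\|_{W^{2,1}_3}\le C\delta$. This has two consequences. First,
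\begin{equation}\label{parosc}
\osc_{Q_{r/4}}u\le C\delta(r).
\end{equation}
Second, $Du\in L^{12}_{\rm loc}$. Hence $u\in W^{2,1}_{6,\rm loc}$, and $Du$ is locally H\"older continuous.

Finally, let $d=1-|x|$ be small and $t\in[t_1+d^2,t_2]$. By \eqref{parosc} and \eqref{mean},
\[
|u(x,t)-(u(t))_{I_d(x^*)}|\le C\delta(2d).
\]
By Lemma \ref{lem:CL} the trace of $u$ is jointly continuous on $\partial B\times[0,\infty)$. So $u$ is continuous on $\overline B\times(t_1,t_2]$. This completes the proof of Theorem \ref{main}.\qed

\section{Uniqueness; proof of Theorem \ref{thm:uni}}

In this section $\gamma$ is of class $C^{1,1}$ with $\gamma'\neq0$. Constants may depend on $\gamma$, on the $q_j$, on $H$, and on an upper bound for the Dirichlet energies.

\begin{lemma}\label{lem:morrey}
There are $\eps_1,C>0$ with the following property. Let $u\in\SA$ satisfy \eqref{Pa} and \eqref{Pb}, and put $g=2+\|f\|_2$. Let $0<\eps\le\eps_1$ and $0<\rho\le\eps^2/g$, and assume that $\int_{B^+_\rho(x)}|Du|^2\le\eps^2$ for all $x\in\overline B$. Then for all $y\in W^{1,2}\cap C^0(\overline B)$
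\[
\int_B|Du|^2|y|^2+\int_{\partial B}|\partial_ru||y|^2\le C\eps\int_B\big(|Dy|^2+\rho^{-2}|y|^2\big).
\]
\end{lemma}

\begin{proof}
Fix $x_o\in\partial B$ and write $I_r=I_r(x_o)$. For $3r\le\rho$ put
\[
\Phi(r)=\int_{B_r^+(x_o)}|Du|^2,\qquad a(r)^2=\Phi(3r)-\Phi(r).
\]
By Fubini's theorem there is $r'\in(2r,3r)$ such that $u$ maps the end points of $I_{r'}$ to points at distance at most $Ca(r)$. The shorter arc of $\Gamma$ between these points has length at most $Ca(r)\le C\eps_1$. For small $\eps_1$ it contains at most one of the points $\gamma(q_j)$. Since $u(\partial B\setminus I_{r'})$ contains at least two of them, the shorter arc is $u(I_{r'})$. With \eqref{flux} we obtain
\begin{equation}\label{arc}
\osc_{I_{2r}}u\le\int_{I_{2r}}|\partial_\theta u|\le Ca(r),\qquad\int_{I_{2r}}|\partial_ru|\le Ca(r)+C\sqrt{gr}.
\end{equation}
By \eqref{arc}, \eqref{mean} and Lemma \ref{lem:eps}, we have $|u-u(x_o)|\le C\eps$ on $B^+_{\rho/8}(x_o)$.

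Now let $r\le\rho/16$, and let $\zeta\in C_0^\infty(B_{2r}(x_o))$ be a standard cut-off function which equals $1$ on $B_r(x_o)$. By \eqref{arc} and Poincar\'e's inequality, the $L^2$-norm of $u-u(x_o)$ on $B^+_{2r}(x_o)\setminus B_r(x_o)$ is at most $Cra(r)$. We test \eqref{green} with $\zeta^2(u-u(x_o))$ and find
\[
\int_B\zeta^2|Du|^2\le Ca(r)^2+Ca(r)\sqrt{gr}+C\eps\int_B\zeta^2|Du|^2+C\eps gr .
\]
For small $\eps_1$ this gives $\Phi(r)\le C(\Phi(3r)-\Phi(r))+Cgr$. Hole filling and iteration yield an exponent $\alpha\in(0,\frac12)$ such that
\begin{equation}\label{decay}
\Phi(r)\le C(\eps^2+g\rho)(r/\rho)^{2\alpha}\le C\eps^2(r/\rho)^{2\alpha}\qquad\mbox{for }r\le\rho .
\end{equation}
Next, let $x\in B$ and $d=\min\{1-|x|,\rho\}$. For $r\le d/2$, H\"older's inequality, Lemma \ref{lem:eps} and \eqref{decay} give
\[
\int_{B_r(x)}|Du|^2\le C\,\frac rd\Big(\int_{B_d(x)}|Du|^2+d^2g^2\Big)\le C\eps^2(r/\rho)^{2\alpha}.
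\]
For $d/2<r\le\rho$ the same bound on $B_r^+(x)$ follows directly from \eqref{decay} or from the hypothesis. In view of \eqref{arc}, the measure $\mu=|Du|^2dx+|\partial_ru|\,d\theta$ on $\overline B$ therefore satisfies
\[
\mu(B_r(x))\le C\eps(r/\rho)^\alpha\qquad\mbox{for all $x\in\overline B$ and }r\le\rho .
\]
Poincar\'e's inequality on dyadic discs gives, for every $x\in\overline B$,
\[
|y(x)|^2\le C\rho^{-2}\int_{B^+_\rho(x)}|y|^2+C\sum_{j\ge0}2^{j\alpha/2}\int_{B^+_{2^{-j}\rho}(x)}|Dy|^2 .
\]
We integrate this with respect to $\mu$ and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
By Lemma \ref{lem:coer}, a weak solution with non-increasing $\E$ and with $\D\le s$ is right-continuous in $W^{1,2}$. So it suffices to consider two right-continuous solutions $u$ and $v$. By continuity in $L^2$, we only need to show that $u(t_o)=v(t_o)$ implies $u=v$ on some interval $[t_o,t_o+\tau]$.

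Let $y=u-v$, and fix a time at which $u$ and $v$ solve their stationary problems. On each interval $[\Theta_j,\Theta_{j+1}]$ we use \eqref{Pc} for $u$ with $\psi=\varphi_v$. Since $\gamma$ is $C^{1,1}$ and bi-Lipschitz on $[q_j,q_{j+1}]$, we have
\[
|v-u-\gamma'(\varphi_u)(\varphi_v-\varphi_u)|\le C|y|^2\quad\mbox{on }\partial B .
\]
Hence $\int_{\partial B}\partial_ru\cdot y\le C\int_{\partial B}|\partial_ru||y|^2$, and the same holds with $u$ and $v$ interchanged. As $H$ is bounded and Lipschitz,
\[
2|H(u)N(u)-H(v)N(v)|\,|y|\le\tfrac12|Dy|^2+C(|Du|^2+|Dv|^2)|y|^2 .
\]
We test \eqref{green} for $u$ and for $v$ with $y$, and subtract. For a.e.\ $t$ this gives
\[
\frac d{dt}\|y\|_2^2+\|Dy\|_2^2\le C\int_B(|Du|^2+|Dv|^2)|y|^2+C\int_{\partial B}(|\partial_ru|+|\partial_rv|)|y|^2 .
\]
Let $\eps\le\eps_1$. By right-continuity there are $\tau,R>0$ such that $\int_{B_R^+(x)}|Du|^2+|Dv|^2\le\eps^2$ for all $x$ and all $t\in[t_o,t_o+\tau]$. We apply Lemma \ref{lem:morrey} with
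\[
\rho(t)=\min\big\{R,\ \eps^2/(2+\|\partial_tu(t)\|_2+\|\partial_tv(t)\|_2)\big\}.
\]
If $\eps$ is small enough, we arrive at $\frac d{dt}\|y\|_2^2\le\rho(t)^{-2}\|y\|_2^2$. The function $\rho^{-2}$ is integrable on $[t_o,t_o+\tau]$, so Gronwall's lemma gives $y=0$ there.
\end{proof}

\section{Convergence to a stationary solution; proof of Theorem \ref{thm:asy}}

Since $\partial_tu\in L^2(B\times(0,\infty))$, we can choose $t_k'\in(t_k,t_k+1)$ such that $u_k=u(t_k')$ solves $(P_{f_k})$ with $\|f_k\|_2\to0$. Moreover $\|u_k-u(t_k)\|_2\to0$. Along a subsequence, $u_k$ and $u(t_k)$ converge weakly to the same map $u_*\in\SA$, and the measures $|Du_k|^2dx$ converge weakly as well.

Let $Z\subset B$ be the finite set of atoms of mass at least $\eps_o^2$ of the limit measure. By Lemma \ref{lem:eps}, $u_k\to u_*$ strongly in $W^{1,2}_{\rm loc}(B\setminus Z)$. So $u_*$ solves $\Delta u_*=2H(u_*)N(u_*)$ in $B\setminus Z$, and hence in $B$, because $Z$ has zero capacity. Theorem \ref{thm:riesz}(i) gives $\|\h[u_k]\|_1\to0$, and therefore $\h[u_*]=0$. By Lemma \ref{lem:eps} and \eqref{mean} we have $u_*\in C^0(\overline B)\cap W^{2,2}_{\rm loc}(B)$. The stated interior regularity follows from $L^p$- and Schauder estimates.

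Suppose that $u_*$ is constant on an open arc of $\partial B$. By \eqref{flux} with $m=0$, we have $\partial_ru_*=0$ on this arc. So the extension of $u_*$ by a constant across the arc is again a weak solution. It is of class $W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies $|\Delta u_*|\le C|Du_*|$ locally. By unique continuation \cite{AKS} it is constant, which is impossible. Hence $u_*|_{\partial B}$ is a homeomorphism onto $\Gamma$.

Finally, let $u$ be the solution of Theorem \ref{main} and let $\Lambda\le\beta$. Then $\limsup\D(u_k-u_*)\le\Lambda-\D(u_*)<\beta$, and $u_k\to u_*$ strongly by Theorem \ref{thm:comp}. Since $\E(u(t))$ is monotone, it converges to $\E(u_*)$ as $t\to\infty$. By Lemma \ref{lem:coer}, $u(t_k)\to u_*$ strongly as well.\qed

\smallskip
The set of all limit maps $u_*$ is connected in $L^2$. So the whole trajectory converges if \eqref{plateau} has only finitely many solutions in $\SA$.

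\section{Optimality; proof of Theorem \ref{thm:sharp}}

\subsection{The curvature condition}
Let $e_1,e_2$ be orthonormal principal directions of $\partial A$ at $a$, with curvatures $\kappa_1,\kappa_2$. Put $p_1=\sqrt{\kappa_2+\eps}\,e_1$ and $p_2=\pm\sqrt{\kappa_1+\eps}\,e_2$. Since $H(a)^2>K(a)$, for small $\eps>0$ and a suitable sign we have
\begin{equation}\label{neg}
Sp_1\cdot p_1+Sp_2\cdot p_2+2H(a)\,n(a)\cdot(p_1\times p_2)<0 .
\end{equation}
Let $\Psi$ parametrize $\partial A$ near $a$ as a graph over $T_a\partial A$. We set
\[
u_o(x)=\Psi\big(\lambda(x_1p_1+x_2p_2)\big),\qquad\gamma(\theta)=u_o(e^{i\theta}),\qquad q_j=\Theta_j .
\]
For small $\lambda$, conditions \eqref{H4} and \eqref{H5} hold with $c=\frac23$ and $s=4\pi/\|H\|_\infty^2$.

Choose $\phi\in C_0^2(\R^3)$ with $\phi\le0$ on $A$, which agrees near $a$ with the signed distance to $\partial A$. Choose also $0\le\zeta\in C_0^\infty(B)$ with $\zeta\not\equiv0$. Every weak solution satisfies
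\begin{align*}
\frac d{dt}\int_B\zeta\phi(u)=&-\int_BD\zeta\cdot D(\phi\circ u)\\
&-\int_B\zeta\Big[\sum_\alpha D^2\phi(u)(D_\alpha u,D_\alpha u)+2H(u)\nabla\phi(u)\cdot N(u)\Big].
\end{align*}
If $u(t)\to u_o$ in $W^{1,2}$ as $t\downarrow0$, the right-hand side tends to its value at $u_o$. For small $\lambda$ this value is positive, by \eqref{neg} and because $\phi\circ u_o=0$. Hence $\int_B\zeta\phi(u(t))>0$ for small $t>0$, and $u$ leaves $A$. This proves (i).

\subsection{The isoperimetric constant}
We have $2H=\operatorname{div}X$ for the field
\[
X(\xi)=\frac{2(\xi_1,\xi_2,0)}{1+\xi_1^2+\xi_2^2}.
\]
Since $|X|\le1$, condition \eqref{H4} holds with $c=1$ and $s=\infty$. By Theorem \ref{thm:asy} it suffices to show that \eqref{plateau} has no solution in $\Ss$. We use the flux argument of Heinz \cite{He} in its case of equality. A half-turn about the $\xi_1$-axis preserves $H$, so we may assume that $\Gamma$ is oriented counterclockwise.

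Let $u$ be a solution. It belongs to $C^2(\overline B)$ by the boundary regularity of $H$-surfaces \cite[Section 7.3]{DHKW}, and it is real analytic in $B$ because $H$ is. On $\Gamma$ the field $X$ is the outer unit normal of the unit disc. So Stokes' theorem gives
\[
\int_{\partial B}\partial_ru^3\,d\theta=\int_B2H(u)\det D(u^1,u^2)\,dx=2\pi=\int_{\partial B}|\partial_\theta u|\,d\theta .
\]
By conformality, this forces $\partial_ru=|\partial_\theta u|\,(0,0,1)$ on $\partial B$. Near a boundary point at which $\partial_\theta u\ne0$, the surface is therefore a normal graph over the cylinder $\{\xi_1^2+\xi_2^2=1\}$. Its height function has zero Cauchy data on $\Gamma$. There $N(u)$ points towards the axis, and with respect to this normal the cylinder has mean curvature $\frac12=H$.

Thus the height function and the zero function solve the same quasilinear elliptic equation with the same Cauchy data. So the height function solves a linear elliptic equation with Lipschitz leading coefficients and bounded lower order coefficients, and it vanishes by unique continuation \cite{AKS}. By analyticity, $(u^1)^2+(u^2)^2=1$ on all of $\overline B$. But then $(u^1,u^2)$ is a continuous map from $\overline B$ to $S^1$ which has degree one on $\partial B$. This is impossible, and (ii) is proved.\qed

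\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AKS} N.~Aronszajn, A.~Krzywicki, J.~Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, \emph{Ark. Mat.} 4 (1962), 417--453.

\bibitem{BDS1} V.~B\"ogelein, F.~Duzaar, C.~Scheven, Weak solutions to the heat flow for surfaces of prescribed mean curvature, \emph{Trans. Amer. Math. Soc.} 365 (2013), 4633--4677.

\bibitem{BDS2} V.~B\"ogelein, F.~Duzaar, C.~Scheven, Short-time regularity for the $H$-surface flow, \emph{Int. Math. Res. Not.} 2015, no.~12, 3694--3750.

\bibitem{CL1} K.-C.~Chang, J.-Q.~Liu, Heat flow for the minimal surface with Plateau boundary condition, \emph{Acta Math. Sin. (Engl. Ser.)} 19 (2003), 1--28.

\bibitem{CL2} K.-C.~Chang, J.-Q.~Liu, Another approach to the heat flow for Plateau problem, \emph{J. Differential Equations} 189 (2003), 46--70.

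\bibitem{ChL} Y.~Chen, S.~Levine, The existence of the heat flow of $H$-systems, \emph{Discrete Contin. Dyn. Syst.} 8 (2002), 219--236.

\bibitem{CLZ} D.~R.~Cheng, L.~Lin, X.~Zhou, Energy convexity and uniformity of the $H$-surface flow in $\R^3$ with Dirichlet boundary condition, arXiv:2609.30740.

\bibitem{DHKW} U.~Dierkes, S.~Hildebrandt, A.~K\"uster, O.~Wohlrab, \emph{Minimal surfaces II}, Springer, 1992.

\bibitem{Du} P.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{DS} F.~Duzaar, C.~Scheven, The evolution of $H$-surfaces with a Plateau boundary condition, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 109--157; arXiv:1308.1931.

\bibitem{DSt} F.~Duzaar, K.~Steffen, Parametric surfaces of least $H$-energy in a Riemannian manifold, \emph{Math. Ann.} 314 (1999), 197--244.

\bibitem{He} E.~Heinz, On the nonexistence of a surface of constant mean curvature with finite area and prescribed rectifiable boundary, \emph{Arch. Rational Mech. Anal.} 35 (1969), 249--252.

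\bibitem{Hi} S.~Hildebrandt, On the Plateau problem for surfaces of constant mean curvature, \emph{Comm. Pure Appl. Math.} 23 (1970), 97--114.

\bibitem{KS} E.~Kuwert, R.~Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004), 315--357.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Rey} O.~Rey, Heat flow for the equation of surfaces with prescribed mean curvature, \emph{Math. Ann.} 291 (1991), 123--146.

\bibitem{Ri} T.~Rivi\`ere, Conservation laws for conformally invariant variational problems, \emph{Invent. Math.} 168 (2007), 1--22.

\bibitem{Ru} M.~Rupflin, An improved uniqueness result for the harmonic map flow in two dimensions, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 329--341.

\bibitem{RS} M.~Rupflin, M.~Schrecker, Analysis of boundary bubbles for almost minimal cylinders, arXiv:1707.07985.

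\bibitem{RSW} M.~Rupflin, M.~Struwe, C.~Wright, Flowing to free boundary minimal surfaces, arXiv:2605.19574.

\bibitem{Ste} K.~Steffen, Isoperimetric inequalities and the problem of Plateau, \emph{Math. Ann.} 222 (1976), 97--144.

\bibitem{Str1} M.~Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} 60 (1985), 558--581.

\bibitem{Str2} M.~Struwe, \emph{Plateau's problem and the calculus of variations}, Princeton University Press, 1988.

\bibitem{Str3} M.~Struwe, Plateau flow or the heat flow for half-harmonic maps, arXiv:2202.02083.

\bibitem{Ts} M.~Tsuji, On a theorem of F.~and M.~Riesz, \emph{Proc. Imp. Acad. Tokyo} 18 (1942), 172--175.

\bibitem{Wa} L.~Wang, Harmonic map heat flow with rough boundary data, arXiv:1010.3313.

\end{thebibliography}

\end{document}
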